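\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmFIP}{Theorem FIP}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\F}{\mathcal{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\numberwithin{equation}{section}

\begin{document}

\title[Finite intersection property and semi-horseshoes]{Finite intersection property, dynamical compactness and semi-horseshoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Khilko, Kolyada, Peris and Zhang proved that a Furstenberg family has the finite intersection property if and only if all dynamical systems are compact with respect to it. We determine exactly which systems can replace ``all systems'' in this theorem. For invariant families a single system suffices if and only if it has a semi-horseshoe. The same condition characterizes the systems whose iterates, or whose Cartesian powers, suffice for arbitrary families, and the systems whose enveloping semigroup is canonically $\beta\mathbb{Z}_+$. In the course of the proof we show that a weak horseshoe with bounded-gap hitting times always yields a semi-horseshoe, which answers a question of Xu and Zheng. We also construct a transitive compact and sensitive compact subshift which is not multi-sensitive, and we answer a question on the $\omega_{\mathcal{N}_T}$-limit sets of weakly mixing systems.
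\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{dynamical system} $(X,T)$ consists of a nonempty compact metric space $(X,d)$ and a continuous surjection $T:X\to X$. We allow isolated points, although the systems that we construct have none. We write $\Zp=\{0,1,2,\dots\}$ and $\N=\{1,2,\dots\}$.

Our subject is dynamical compactness, which was introduced in \cite{HKKZ} and developed in \cite{HKKPZ}. We keep the notation of these papers. A (\emph{Furstenberg}) \emph{family} is a nonempty collection $\F$ of subsets of $\Zp$ which is closed under taking supersets. It has the \emph{finite intersection property} (FIP) if any finitely many of its members have a common element. For $i\in\Zp$ and $F\subset\Zp$ put $g^i(F)=F+i$ and $g^{-i}(F)=(F-i)\cap\Zp$. A family is \emph{$+$ invariant} if it is preserved by every $g^i$, and \emph{$-$ invariant} if it is preserved by every $g^{-i}$ (see \cite{Akin}). We call it \emph{invariant} if it has at least one of these two properties.

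For $x\in X$, $F\subset\Zp$ and $G\subset X$ let $T^Fx=\{T^nx:n\in F\}$ and $n_T(x,G)=\{n\in\Zp:T^nx\in G\}$. The system $(X,T)$ is \emph{compact with respect to $\F$}, or \emph{$\F$-compact}, if
$$\omega_\F(x)=\bigcap_{F\in\F}\overline{T^Fx}$$
is nonempty for every $x\in X$.

Two kinds of invariant families motivated this notion. For nonempty open sets $U,V\subset X$ and $\delta>0$ let
$$N_T(U,V)=\{n\in\Zp:U\cap T^{-n}V\ne\varnothing\},\qquad S_T(U,\delta)=\{n\in\Zp:\diam T^nU>\delta\}.$$
As $U$ and $V$ vary, these sets generate families $\mathcal N_T$ and $\mathcal S_T(\delta)$. The system is \emph{transitive compact} if it is $\mathcal N_T$-compact, and \emph{sensitive compact} if it is $\mathcal S_T(\delta)$-compact for some $\delta>0$. It is \emph{multi-sensitive} if $\mathcal S_T(\delta)$ has FIP for some $\delta>0$.

The main theorem of Huang, Khilko, Kolyada, Peris and Zhang \cite[Theorem 3.1]{HKKPZ} reads as follows.

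\begin{thmFIP}
A family $\F$ has FIP if and only if every dynamical system is $\F$-compact.
\end{thmFIP}

Their proof uses a full shift whose alphabet depends on $\F$. So the theorem gives no information about $\F$ when one given system, even the full $2$-shift, is known to be $\F$-compact. Our aim is to find all the systems for which such a conclusion can be drawn. Let $(\Sigma_k,\sigma)$ be the one-sided full shift on $k$ symbols. For arbitrary families we begin with an elementary criterion.

\begin{thmA}
For a class $\mathcal C$ of dynamical systems the following conditions are equivalent:
\begin{enumerate}
\item A family $\F$ has FIP if and only if every member of $\mathcal C$ is $\F$-compact.
\item For every $k\ge2$ some member of $\mathcal C$ has a subsystem which factors onto $(\Sigma_k,\sigma)$.
\end{enumerate}
\end{thmA}

In particular, no single system of finite entropy serves for all families. For invariant families the answer is quite different. One says that $(X,T)$ has a \emph{semi-horseshoe} if, for some $m\in\N$, a subsystem of $(X,T^m)$ factors onto $(\Sigma_2,\sigma)$ (see \cite{HLXY,HLT}). Let $(X^n,T^{(n)})$ be the $n$-th Cartesian power of $(X,T)$. The \emph{enveloping semigroup} $E(X,T)$ is the closure of $\{T^n:n\in\Zp\}$ in $X^X$. The map $n\mapsto T^n$ extends to a continuous surjection $\Phi:\beta\Zp\to E(X,T)$, where $\beta\Zp$ is the space of ultrafilters on $\Zp$. Our main result is the following.

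\begin{thmB}
For a dynamical system $(X,T)$ the following conditions are equivalent:
\begin{enumerate}
\item $(X,T)$ has a semi-horseshoe.
\item An invariant family $\F$ has FIP if and only if $(X,T)$ is $\F$-compact.
\item An arbitrary family $\F$ has FIP if and only if $(X,T^n)$ is $\F$-compact for all $n\in\N$.
\item An arbitrary family $\F$ has FIP if and only if $(X^n,T^{(n)})$ is $\F$-compact for all $n\in\N$.
\item A system $(Y,R)$ is weakly mixing if and only if $(X,T)$ is $\mathcal N_R$-compact.
\item A system $(Y,R)$ is multi-sensitive if and only if $(X,T)$ is $\mathcal S_R(\delta)$-compact for some $\delta>0$.
\item The map $\Phi:\beta\Zp\to E(X,T)$ is injective.
\end{enumerate}
\end{thmB}

Thus Theorem FIP remains true when ``every dynamical system'' is replaced by the powers of any one system with a semi-horseshoe, and for invariant families by that system alone. It becomes false for every other system. Moreover, the failure is always witnessed by the same family $\mathcal N_R$, which comes from one explicit subshift. For interval maps, $C^{1+\alpha}$ surface diffeomorphisms and affine homeomorphisms of compact abelian groups, the conditions of Theorem B amount to positive entropy (Corollary \ref{entropy}).

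The main point of the proof is to produce a semi-horseshoe from a single empty set $\omega_\F(x)$. For this we show that a system has a semi-horseshoe as soon as finitely many closed sets with empty intersection have a syndetic independence set (Theorem \ref{crit}). Two disjoint closed sets with a syndetic independence set form what Xu and Zheng \cite{XZ} call a \emph{weak horseshoe with bounded-gap hitting times}. Huang, Li and Ye \cite{HLY} proved that a minimal system has no such pair, and Xu and Zheng showed that such a pair forces infinitely many minimal sets. They asked in \cite[Section 5]{XZ} whether the hitting times can always be made periodic. Theorem \ref{crit} gives a positive answer.

Several other earlier results are close to ours. In deriving the other conditions from (1) we use semi-horseshoes with pairwise disjoint images, whose existence is due to Hou, Lin and Tian \cite{HLT}. Condition (7) is classical for the full shift (see the survey \cite{Gl}). Its failure for minimal homeomorphisms goes back to the work of Furstenberg \cite{Fu} and of Glasner and Weiss \cite{GW} on the algebra of minimal functions; see also \cite[Section 9]{GTWZ}.

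The sections are arranged as follows. Section 2 collects notation and standard facts. In Section 3 we characterize semi-horseshoes, and deduce that a product of two systems has one only if one of the two systems does. In Section 4 we construct the subshift mentioned above. It is transitive compact and sensitive compact, but not multi-sensitive (Theorem \ref{example}). Theorems A and B are proved in Section 5. In Section 6 a variant of the construction of Section 4 gives a negative answer to Question B of \cite{HKKPZ} (Theorem \ref{limit}).

\section{Preliminaries}

\subsection{Topological and symbolic dynamics}

A \emph{subsystem} of $(X,T)$ is given by a nonempty closed set $\Lambda$ with $T\Lambda=\Lambda$. A \emph{factor map} is a continuous equivariant surjection. A system is \emph{transitive} if all the sets $N_T(U,V)$ are nonempty. Two systems are \emph{weakly disjoint} if their product is transitive, and a system is \emph{weakly mixing} if it is weakly disjoint from itself. A system is \emph{proximal} if $\liminf_n d(T^nx,T^ny)=0$ for all $x,y$. This holds exactly when its only minimal set is a fixed point \cite{AK}.

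We take $\Sigma_k=\{0,\dots,k-1\}^{\Zp}$, with the metric $d(y,y')=2^{-\min\{i:\,y_i\ne y'_i\}}$. A \emph{block} $w$ is a finite sequence of symbols, indexed from $0$, and $|w|$ is its length. The \emph{cylinder} $C[w]$ consists of the points of the subshift under consideration which begin with $w$. For a binary block or sequence $y$ we put $\supp y=\{i:y_i=1\}$.

\subsection{Independence sets}

A set $E\subset\Zp$ is \emph{syndetic} if, for some $q\in\N$, it meets every interval of $q$ consecutive elements of $\Zp$. Following Kerr and Li \cite{KL}, we call $E$ an \emph{independence set} for a finite collection $(K_i)_{i\in I}$ of closed subsets of $X$ if
$$\bigcap_{n\in E}T^{-n}K_{s(n)}\ne\varnothing\quad\text{for every } s:E\to I.$$
By compactness it is enough to check this for the finite subsets of $E$. The next lemma is standard (compare \cite{HLXY}).

\begin{lem}\label{itin}
Let $m\in\N$ and $k\ge2$. A subsystem of $(X,T^m)$ factors onto $(\Sigma_k,\sigma)$ if and only if $m\Zp$ is an independence set for some $k$ pairwise disjoint closed subsets of $X$.
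\end{lem}

\begin{proof}
Given a factor map $\pi$, take the sets $\pi^{-1}C[a]$, $0\le a<k$. Conversely, let $K_0,\dots,K_{k-1}$ be such sets and let $\Lambda_0=\bigcap_{n\ge0}T^{-mn}(K_0\cup\dots\cup K_{k-1})$. Then $T^m\Lambda_0\subset\Lambda_0$, and the itinerary map $\pi:\Lambda_0\to\Sigma_k$ is a continuous surjection with $\pi T^m=\sigma\pi$. The compact sets $T^{mn}\Lambda_0$ decrease, and $\pi$ maps each of them onto $\Sigma_k$. Hence their intersection $\Lambda$ satisfies $T^m\Lambda=\Lambda$ and $\pi(\Lambda)=\Sigma_k$.
\end{proof}

\subsection{Furstenberg families}

If $\F$ has FIP, then so do the closed sets $\overline{T^Fx}$, $F\in\F$, and therefore every system is $\F$-compact. We use this half of Theorem FIP without further comment. The following lemma isolates the argument given in \cite{HKKPZ} for the other half.

\begin{lem}\label{empty}
Suppose that the orbit of $x$ lies in the union of finitely many pairwise disjoint closed sets $Z_i$, and that each $n_T(x,Z_i)$ is disjoint from some $F_i\in\F$. Then $\omega_\F(x)=\varnothing$.
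\end{lem}

\begin{proof}
We have $\overline{T^{F_i}x}\subset\bigcup_{j\ne i}Z_j$ for each $i$, and these unions have no common point.
\end{proof}

We also need some known facts about the two basic families (compare \cite[Proposition 4.3 and Lemma 5.1]{HKKPZ}).

\begin{lem}\label{fam}
Let $(Y,R)$ be a dynamical system and $\delta>0$. Then $\mathcal N_R$ is $-$ invariant and $\mathcal S_R(\delta)$ is $+$ invariant. Moreover, $\mathcal N_R$ has FIP if and only if $(Y,R)$ is weakly mixing, and in this case $\mathcal N_R$ is closed under finite intersections.
\end{lem}

\begin{proof}
We have $g^{-i}(N_R(U,V))=N_R(U,R^{-i}V)$. Next, choose a nonempty open $W\subset R^{-i}U$ with $\diam R^jW<\delta$ for $0\le j\le i$. Then $S_R(W,\delta)\subset g^i(S_R(U,\delta))$. If $\mathcal N_R$ has FIP, then $R\times R$ is transitive by definition. Conversely, Furstenberg \cite{Fu} proved that in a weakly mixing system the intersection of two sets of the form $N_R(U,V)$ contains a third one.
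\end{proof}

\section{Semi-horseshoes and syndetic independence}

In this section we prove the following criterion. Note that the sets in (3) may overlap, and that (4) only asks for orbits which avoid a moving ball.

\begin{thm}\label{crit}
For a dynamical system $(X,T)$ the following conditions are equivalent:
\begin{enumerate}
\item $(X,T)$ has a semi-horseshoe.
\item Some pair of disjoint closed sets has a syndetic independence set.
\item Some finite collection of closed sets with empty intersection has a syndetic independence set.
\item There are $q\in\N$ and $\varepsilon>0$ such that for every sequence $y_0,y_1,\dots$ in $X$ some $x\in X$ satisfies $d(T^{qn}x,y_n)\ge\varepsilon$ for all $n\in\Zp$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ follows from Lemma \ref{itin}, and $(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(4)$: Let $E$ be a syndetic independence set for closed sets $K_1,\dots,K_k$ with empty intersection. By compactness
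$$\eta=\min_{y\in X}\max_{1\le i\le k}d(y,K_i)>0.$$
Choose $q\in\N$ and integers $0\le j_n<q$ such that $qn+j_n\in E$ for all $n\in\Zp$. Choose $\varepsilon>0$ such that $d(u,v)<\varepsilon$ implies $d(T^ju,T^jv)<\eta$ for $0\le j<q$. Given $y_0,y_1,\dots$, pick $i_n$ with $d(T^{j_n}y_n,K_{i_n})\ge\eta$. There is $x$ with $T^{qn+j_n}x\in K_{i_n}$ for all $n$, and then $d(T^{qn}x,y_n)\ge\varepsilon$ for all $n$.

$(4)\Rightarrow(1)$: Let $Q\subset X$ be a finite set such that the open $\varepsilon$-balls centered in $Q$ cover $X$. For $A\subset Q$ consider the closed set
$$K_A=\{x\in X: d(x,y)\ge\varepsilon\text{ for all }y\in A\}.$$
Then $K_{A\cup B}=K_A\cap K_B$ and $K_Q=\varnothing$. Call $r\in\N$ \emph{good} if $q\Zp$ is an independence set for the collection of all $K_A$ with $|A|\le r$. By (4) the number $1$ is good, while no $r\ge|Q|$ is good. Let $r$ be the largest good number.

Since $r+1$ is not good, there are $l\in\N$ and sets $A_0,\dots,A_{l-1}\subset Q$, each with at most $r+1$ elements, such that
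\begin{equation}\label{bad}
\bigcap_{n=0}^{l-1}T^{-qn}K_{A_n}=\varnothing.
\end{equation}
As $r+1\le2r$, we can write $A_n=A_n^0\cup A_n^1$ with $|A_n^0|,|A_n^1|\le r$. Put
$$D_a=\bigcap_{n=0}^{l-1}T^{-qn}K_{A_n^a},\qquad a=0,1.$$
These closed sets are disjoint by \eqref{bad}. For every $s:\Zp\to\{0,1\}$ the set
$$\bigcap_{i\ge0}T^{-qli}D_{s(i)}=\bigcap_{i\ge0}\ \bigcap_{n=0}^{l-1}T^{-q(li+n)}K_{A_n^{s(i)}}$$
is nonempty, because $r$ is good. So $ql\Zp$ is an independence set for $(D_0,D_1)$, and Lemma \ref{itin} gives a semi-horseshoe.
\end{proof}

\begin{rem}
Xu and Zheng \cite{XZ} state their question for homeomorphisms and for independence sets in $\Z$. This makes no difference. A syndetic independence set in $\Z$ restricts to one in $\Zp$. If $m\Zp$ is an independence set for a homeomorphism, then so is $m\Z$, by translation and compactness.
\end{rem}

Condition (4) is well suited to products. The following consequence is in the spirit of Furstenberg's results on restricted subsets of the full shift \cite{Fu}.

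\begin{cor}\label{prod}
If neither $(X,T)$ nor $(X',T')$ has a semi-horseshoe, then $(X\times X',T\times T')$ has none.
\end{cor}

\begin{proof}
Call a finite sequence $y_0,\dots,y_{l-1}$ in $X$ a \emph{$(q,\varepsilon)$-trap} if every $x\in X$ satisfies $d(T^{qn}x,y_n)<\varepsilon$ for some $n<l$. By Theorem \ref{crit} and compactness, a system has no semi-horseshoe if and only if it has a $(q,\varepsilon)$-trap for all $q$ and $\varepsilon$.

Fix $q$ and $\varepsilon$, and give $X\times X'$ the maximum metric. Let $y'_0,\dots,y'_{l-1}$ be a $(q,\varepsilon)$-trap in $X'$. Choose $\eta>0$ such that $d(u,v)<\eta$ implies $d(T^{qj}u,T^{qj}v)<\varepsilon$ for $0\le j<l$. Let $y_0,\dots,y_{r-1}$ be a $(ql,\eta)$-trap in $X$, and put
$$z_{li+j}=(T^{qj}y_i,\,y'_j),\qquad 0\le i<r,\quad 0\le j<l.$$
Given $(x,x')$, first choose $i$ with $d(T^{qli}x,y_i)<\eta$. Then apply the trap in $X'$ to the point $(T')^{qli}x'$, which gives $j<l$ such that $(T')^{q(li+j)}x'$ is at distance less than $\varepsilon$ from $y'_j$. The point $(T\times T')^{q(li+j)}(x,x')$ is at distance less than $\varepsilon$ from $z_{li+j}$. So $z_0,\dots,z_{lr-1}$ is a $(q,\varepsilon)$-trap in the product.
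\end{proof}

We shall also need a semi-horseshoe of $T^N$ whose first $N$ images under $T$ are pairwise disjoint. Such sets were obtained by Fan, Fan, Ryzhikov and Shen \cite{FFRS} from horseshoes, and by Hou, Lin and Tian \cite[Section 3]{HLT} from semi-horseshoes. The next proposition is a $k$-symbol form of the latter result. For completeness we include a proof, which follows the same plan.

\begin{prop}\label{tower}
Let $(X,T)$ have a semi-horseshoe and let $k\ge2$. Then there are $N\in\N$ and pairwise disjoint closed sets $Z_{j,a}$, where $0\le j<N$ and $0\le a<k$, such that for every $c\in\Sigma_k$ some $x\in X$ satisfies
\begin{equation}\label{record}
T^{lN+j}x\in Z_{j,c_l}\quad\text{for all } l\in\Zp \text{ and } 0\le j<N.
\end{equation}
\end{prop}

\begin{proof}
By a \emph{$k$-coding of order $m$} we mean a closed set $\Lambda$ with $T^m\Lambda\subset\Lambda$, together with a continuous surjection $\pi:\Lambda\to\Sigma_k$ such that $\pi T^m=\sigma\pi$.

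We first describe how to \emph{refine} a $2$-coding $(\Lambda,\pi)$ of order $m$. Take a binary block $w$, an integer $k\ge2$ and distinct binary blocks $v_0,\dots,v_{k-1}$ of length $k$. Let $\ell=|w|+k+2$ and take any $M\ge2\ell$. Let $\Xi\subset\Sigma_2$ be the set of infinite concatenations of the blocks
$$u_a=0^{M-\ell}\,1\,w\,v_a\,1,\qquad 0\le a<k,$$
all of which have length $M$. In a point of $\Xi$ the block $0^{M-\ell}1$ starts exactly at the multiples of $M$. Let $\Lambda'=\pi^{-1}\Xi$, and let $\pi'(x)$ be the sequence of indices $a$ of the blocks which form $\pi(x)$. Then $(\Lambda',\pi')$ is a $k$-coding of order $mM$ with two properties:
\begin{itemize}
\item[(a)] if $x\in\Lambda'$ and $T^{mi}x\in\Lambda'$, then $M$ divides $i$;
\item[(b)] $w$ occurs infinitely often in $\pi(x)$ for every $x\in\Lambda'$.
\end{itemize}

Now start from a $2$-coding of some order $m$. Refine it with two symbols, with $w=1$, and with $M$ divisible by $m$. Put $N_1=mM$. By compactness and Zorn's Lemma there is a minimal closed set $\Lambda_1\subset\Lambda'$ such that $T^{N_1}\Lambda_1\subset\Lambda_1$ and $\pi'(\Lambda_1)=\Sigma_2$. Let $\pi_1$ be the restriction of $\pi'$ to $\Lambda_1$.

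For $0<j<N_1$ let $L_j=\Lambda_1\cap T^{-j}\Lambda_1$. We claim that $L_j\ne\Lambda_1$. Otherwise $T^j\Lambda_1\subset\Lambda_1$, hence $T^{mj}\Lambda_1\subset\Lambda_1$, and $M$ divides $j$ by (a). In particular $m$ divides $j$. A second use of (a) shows that $M$ divides $j/m$, which contradicts $0<j<N_1$. Since $L_j$ is closed and $T^{N_1}L_j\subset L_j$, minimality now gives $\pi_1(L_j)\ne\Sigma_2$. The set $\pi_1(L_j)$ is closed and is mapped into itself by $\sigma$, so some block $w_j$ occurs in none of its points.

Refine $(\Lambda_1,\pi_1)$ with the given $k$ and with $w=w_1\dots w_{N_1-1}$. We obtain a $k$-coding $(\Lambda_2,\pi_2)$ of some order $N=N_1M'$. Suppose that $x$ and $T^ix$ both lie in $\Lambda_2$, and write $i=lN_1+j$ with $0\le j<N_1$. If $j>0$, then $T^{lN_1}x\in L_j$, although $\pi_1(T^{lN_1}x)=\sigma^l\pi_1(x)$ contains $w_j$ by (b). So $j=0$, and then $N$ divides $i$ by (a).

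It follows that the compact sets $T^j\Lambda_2$, $0\le j<N$, are pairwise disjoint. Indeed, if $T^iy=T^jy'$ with $y,y'\in\Lambda_2$ and $0\le i<j<N$, then $T^{N-j+i}y=T^Ny'\in\Lambda_2$, while $0<N-j+i<N$. Put
$$Z_{j,a}=T^j\Lambda_2\cap T^{-(N-j)}\pi_2^{-1}C[a].$$
These sets are closed and pairwise disjoint, and any $x\in\Lambda_2$ with $\pi_2(x)=0c_0c_1c_2\dots$ satisfies \eqref{record}.
\end{proof}

\begin{rem}\label{minimal}
The sequences $c=0^\infty$ and $c=1^\infty$ give points with disjoint orbit closures. Hence a system with only one minimal set has no semi-horseshoe.
\end{rem}

\section{A transitive compact (non multi-sensitive) subshift}

We now construct families without FIP with respect to which every system without a semi-horseshoe is compact.

\begin{thm}\label{example}
There is a subshift $(Y,R)$ of $(\Sigma_2,\sigma)$, without isolated points, such that:
\begin{enumerate}
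\item Every system without a semi-horseshoe is $\mathcal N_R$-compact and $\mathcal S_R(\frac12)$-compact.
\item $(Y,R)$ is neither weakly mixing nor multi-sensitive.
\item $(Y,R)$ is proximal, transitive compact and sensitive compact, and it is weakly disjoint from every minimal system.
\end{enumerate}
\end{thm}

Our example is a spacing shift, a type of subshift which goes back to Lau and Zame \cite{LZ}. Systems which are weakly disjoint from all minimal systems without being weakly mixing were first found by Akin and Glasner \cite{AG} and by Huang and Ye \cite{HY}. What is new here is property (1) and its consequences.

\begin{proof}
Call a subset of $\Z$ \emph{sparse} if it does not contain two consecutive integers. Enumerate as $b_1=1,b_2,b_3,\dots$ the binary blocks in which $11$ does not occur, and let
$$P=\supp(b_10b_20b_30\dots),\qquad \widetilde P=P\cup(-P).$$
Then $0\in P$ and $\widetilde P$ is sparse. Every block without $11$ occurs in infinitely many $b_i$. So for each finite sparse set $D\subset\Z$ and each $t\in\Zp$ we have
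\begin{equation}\label{H}
H(D,t):=\{n\ge t: n+D\subset P\}\ne\varnothing.
\end{equation}
Let $\mathcal H$ be the family generated by these sets. Define
$$Y=\{y\in\Sigma_2:\supp y-\supp y\subset\widetilde P\},\qquad R=\sigma|_Y.$$
The set $Y$ is closed and $\sigma Y\subset Y$. Since $0y\in Y$ for all $y\in Y$, the map $R$ is surjective. Call a block $u$ \emph{admissible} if $u0^\infty\in Y$. This is the case exactly when the cylinder $C[u]$ of $Y$ is nonempty.

Let $u,v$ be admissible blocks with supports $A,B$. The set $B-A$ is sparse. Indeed, if $b-a=b'-a'+1$ with $a,a'\in A$ and $b,b'\in B$, then $a-a'$ and $b-b'$ are consecutive elements of $\widetilde P$. By the definition of $Y$,
\begin{equation}\label{glue}
u\,0^{n-|u|}\,v\,0^\infty\in Y\quad\text{for all } n\in H(B-A,|u|).
\end{equation}
Thus $H(B-A,|u|)\subset N_R(C[u],C[v])$. Taking $v=1$ and comparing the point in \eqref{glue} with $u0^\infty$, we also get $H(-A,|u|)\subset S_R(C[u],\frac12)$. Hence $Y$ has no isolated points, and
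\begin{equation}\label{incl}
\mathcal N_R\subset\mathcal H,\qquad \mathcal S_R(\tfrac12)\subset\mathcal H.
\end{equation}

(1) By \eqref{incl} it suffices to show that a system $(X,T)$ which is not $\mathcal H$-compact has a semi-horseshoe. Let $\omega_{\mathcal H}(x)=\varnothing$. By compactness there are sets $H_i=H(D_i,t_i)$, $1\le i\le k$, such that the closed sets $K_i=\overline{T^{H_i}x}$ have empty intersection. Choose $r\in\N$ with all $D_i\subset[-r,r]$, and put $q=2r+2$. For any $l\in\Zp$ and any $s:\{0,\dots,l\}\to\{1,\dots,k\}$ the set
$$D=\bigcup_{j=0}^l\,(qj+D_{s(j)})$$
is sparse. By \eqref{H} we can take $n\in H(D,\max_it_i)$. Then $n+qj\in H_{s(j)}$ for $0\le j\le l$, and so $T^nx\in\bigcap_{j=0}^lT^{-qj}K_{s(j)}$. Therefore $q\Zp$ is an independence set for $K_1,\dots,K_k$, and Theorem \ref{crit} gives a semi-horseshoe.

(2) The sets $N_R(C[1],C[1])\subset P$ and $N_R(C[1],C[01])\subset g^{-1}(P)$ are disjoint, so $(Y,R)$ is not weakly mixing.

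To exclude multi-sensitivity we first find even integers $0=e_0<e_1<e_2<\cdots$ such that
\begin{equation}\label{even}
e_j-e_i+1\in P\quad\text{for all } i<j.
\end{equation}
Suppose that $e_0,\dots,e_{j-1}$ are chosen. The set $D=\{1-e_i:i<j\}$ consists of odd numbers, so $D\cup(D+h)$ is sparse for a large odd $h$. Take $n\in H(D\cup(D+h),e_{j-1}+1)$. Both $n+D$ and $n+h+D$ lie in $P$, and we let $e_j$ be whichever of $n$ and $n+h$ is even.

Now suppose that $\mathcal S_R(\delta)$ has FIP for some $\delta>0$, and choose $L\in\N$ with $2^{-L}\le\delta$. By \eqref{even} the blocks $10^{e_j-e_i}1$, $0\le i<j\le L$, are admissible. Repeated use of \eqref{glue} gives an admissible block $u$ which contains all of them. Let $A=\supp u$ and $F=S_R(C[u],\delta)$. Since $\mathcal S_R(\delta)$ is $+$ invariant, the sets $g^{e_L-e_i}(F)$, $0\le i\le L$, have a common element. Hence there is $n\in\Zp$ with $n+e_i\in F$ for $0\le i\le L$.

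For each such $i$, two points of $C[u]$ differ at a position $n+e_i+h_i$ with $0\le h_i<L$. One of them has the symbol $1$ there, so
$$n+e_i+h_i-A\subset\widetilde P.$$
There are $i<j$ with $h_i=h_j$. By the choice of $u$ there are $a,a'\in A$ with $a'-a=e_j-e_i+1$. Then $n+e_j+h_j-a'$ and $n+e_i+h_i-a$ are consecutive elements of $\widetilde P$, a contradiction.

(3) If $y\in Y$ and $y_i=1$, then $\supp y\subset i+\widetilde P$. As $P$ has arbitrarily long gaps, every orbit closure in $Y$ contains $0^\infty$. So $\{0^\infty\}$ is the only minimal set and $(Y,R)$ is proximal. By Remark \ref{minimal} we may apply (1) to $(Y,R)$ itself. Hence it is transitive compact and sensitive compact.

For the same reason (1) applies to any minimal system $(X,T)$. For each $x\in X$ the set $\omega_{\mathcal N_R}(x)$ is therefore nonempty. It is closed, and it is mapped into itself by $T$ because $\mathcal N_R$ is $-$ invariant. So $\omega_{\mathcal N_R}(x)=X$. If $U,V\subset X$ are nonempty and open and $x\in U$, it follows that $n_T(x,V)$, and hence $N_T(U,V)$, meets every member of $\mathcal N_R$. Thus the two systems are weakly disjoint.
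\end{proof}

Non-proximal transitive compact systems are multi-sensitive by \cite[Theorem 4.7]{HKKZ}, and minimal sensitive compact systems are multi-sensitive by \cite[Theorem 4.1]{HKKPZ}. Theorem \ref{example} shows that neither ``non-proximal'' nor ``minimal'' can be omitted.

\section{Systems which detect the finite intersection property}

We can now prove the two theorems of the Introduction. Whenever a family $\F$ does not have FIP, we fix $k\ge2$, sets $F_0,\dots,F_{k-1}\in\F$ with empty intersection, and a sequence $\gamma\in\Sigma_k$ such that
\begin{equation}\label{colour}
n\notin F_{\gamma_n}\quad\text{for all }n\in\Zp.
\end{equation}

\begin{proof}[Proof of Theorem A]
$(2)\Rightarrow(1)$: This is the argument of \cite{HKKPZ}. Suppose that $\F$ does not have FIP. Let $\pi$ be a factor map from a subsystem of a member of $\mathcal C$ onto $\Sigma_k$, and let $\pi(x)=\gamma$. Lemma \ref{empty}, applied to the sets $\pi^{-1}C[a]$, gives $\omega_\F(x)=\varnothing$.

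$(1)\Rightarrow(2)$: Fix $k\ge2$ and a sequence $c\in\Sigma_k$ in which every block occurs. The family $\F$ generated by the sets $F_a=\{n:c_n\ne a\}$, $0\le a<k$, does not have FIP. So $\omega_\F(x)=\varnothing$ for some point $x$ of some $(X,T)\in\mathcal C$. Let $K_a$ be the closure of $\{T^nx:c_n=a\}$. Then $K_a\subset\overline{T^{F_e}x}$ for all $e\ne a$. For $a\ne b$ it follows that $K_a\cap K_b\subset\omega_\F(x)=\varnothing$. By the choice of $c$, the set $\Zp$ is an independence set for $K_0,\dots,K_{k-1}$, and Lemma \ref{itin} applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
$(1)\Rightarrow(2)$: Let $\F$ be an invariant family without FIP. Take $k$ and $\gamma$ as in \eqref{colour}, and then $N$ and $Z_{j,a}$ from Proposition \ref{tower}. If $\F$ is $+$ invariant, let $x$ satisfy \eqref{record} with $c_l=\gamma_{lN}$. Then
$$n_T(x,Z_{j,a})=\{lN+j:\gamma_{lN}=a\}$$
is disjoint from $g^j(F_a)\in\F$. If $\F$ is $-$ invariant, use $c_l=\gamma_{(l+1)N}$ instead. Then
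$$n_T(x,Z_{j,a})=\{lN+j:\gamma_{(l+1)N}=a\}$$
is disjoint from $g^{-(N-j)}(F_a)\in\F$. In both cases $\omega_\F(x)=\varnothing$ by Lemma \ref{empty}.

$(2)\Rightarrow(5)$ and $(2)\Rightarrow(6)$ follow from Lemma \ref{fam}.

$(1)\Rightarrow(3)$: Let $k\ge2$. In Proposition \ref{tower}, $N\Zp$ is an independence set for $Z_{0,0},\dots,Z_{0,k-1}$. By Lemma \ref{itin} a subsystem of $(X,T^N)$ factors onto $\Sigma_k$. Now apply Theorem A to the class of iterates.

$(1)\Rightarrow(7)$: Apply Proposition \ref{tower} with $k=2$. Let $p\ne p'$ be ultrafilters, and choose $A\in p$ with $\Zp\setminus A\in p'$. Since $p$ contains a residue class modulo $N$, we may assume that $A\subset j+N\Zp$ for some $0\le j<N$. Let $x$ satisfy \eqref{record}, where $c_l=1$ exactly when $lN+j\in A$. Then $n_T(x,Z_{j,1})=A$. So $\Phi(p)x$ lies in $Z_{j,1}$, while $\Phi(p')x$ lies in the union of the other sets $Z_{i,a}$. Hence $\Phi(p)\ne\Phi(p')$.

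$(7)\Rightarrow(4)$: Suppose that $\F$ does not have FIP. The closures of $F_0,\dots,F_{k-1}$ in $\beta\Zp$ have empty intersection. Since $\Phi$ is injective, so do their images
$$E_a=\overline{\{T^n:n\in F_a\}}\subset X^X.$$
For a nonempty finite set $I\subset X$ let $\rho_I:X^X\to X^I$ be the restriction map. The closed sets $\rho_I^{-1}\rho_I(E_a)$ decrease as $I$ grows, and their intersection over all $I$ is $E_a$. By compactness there is $I=\{x_1,\dots,x_n\}$ with $\bigcap_a\rho_I(E_a)=\varnothing$. For the point $\mathbf x=(x_1,\dots,x_n)$ of $(X^n,T^{(n)})$ we have $\rho_I(E_a)=\overline{(T^{(n)})^{F_a}\mathbf x}$. Therefore $\omega_\F(\mathbf x)=\varnothing$.

It remains to show that each of (3)--(6) implies (1). Suppose that $(X,T)$ has no semi-horseshoe. Then its iterates have none by definition, and its Cartesian powers have none by Corollary \ref{prod}. Let $(Y,R)$ be the subshift of Theorem \ref{example}. All these systems are $\mathcal N_R$-compact and $\mathcal S_R(\frac12)$-compact. But $(Y,R)$ is neither weakly mixing nor multi-sensitive, and in particular $\mathcal N_R$ does not have FIP. So (3), (4), (5) and (6) all fail.
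\end{proof}

Transitive compactness is known to imply weak mixing when the minimal points are dense \cite{HKKZ}. Taking $(Y,R)=(X,T)$ in Theorem B, we obtain the same conclusion from a hypothesis on a single subsystem.

\begin{cor}
A system with a semi-horseshoe is transitive compact if and only if it is weakly mixing. It is sensitive compact if and only if it is multi-sensitive.
\end{cor}

A semi-horseshoe forces positive topological entropy. The converse fails, as minimal systems of positive entropy show, but it holds in several classical settings.

\begin{cor}\label{entropy}
Let $T$ be a continuous surjection of a compact interval, a $C^{1+\alpha}$ diffeomorphism of a closed surface $(\alpha>0)$, or an affine homeomorphism of a compact metric abelian group. Then the conditions of Theorem B hold if and only if $T$ has positive topological entropy.
\end{cor}

\begin{proof}
Suppose that the entropy is positive. In the first case there are $m\in\N$ and disjoint closed intervals $J_0,J_1$ with $T^mJ_0\cap T^mJ_1\supset J_0\cup J_1$ \cite{Mi}, so $m\Zp$ is an independence set for them. In the second case an iterate of $T$ has a subsystem conjugate to the two-sided full $2$-shift \cite{Ka}. In the third case two disjoint closed sets have a syndetic independence set \cite{XZ}. In all cases Theorem \ref{crit} gives a semi-horseshoe.
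\end{proof}

\section{$\omega_{\mathcal N_T}$-limit sets of weakly mixing systems}

Question B of \cite{HKKPZ} asks whether, in a weakly mixing system, it is always impossible to split $\omega_{\mathcal N_T}(x)$ into $\alpha$ disjoint nonempty closed positively invariant sets, where $2\le\alpha\le\aleph_0$. Another spacing shift shows that there is no restriction at all on these limit sets.

\begin{thm}\label{limit}
There is a weakly mixing system $(X,T)$, without isolated points, such that every dynamical system $(Z,S)$ is conjugate to $(\omega_{\mathcal N_T}(x),T)$ for some $x\in X$.
\end{thm}

\begin{proof}
Let $I_j=\{4^j,4^j+1,\dots,2\cdot4^j\}$ for $j\in\N$, and let $P'=\{0\}\cup\bigcup_jI_j$. Put
$$Y'=\{y\in\Sigma_2:\supp y-\supp y\subset P'\cup(-P')\}.$$
Let $Q$ be the Hilbert cube, let $X=Y'\times Q^{\Zp}$, and let $T$ be the shift in both factors. The sets
$$P_r=\{n\in\Zp:\{n-r,\dots,n+r\}\subset I_j\text{ for some }j\},\qquad r\in\N,$$
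are nonempty and decrease with $r$.

We claim that they generate $\mathcal N_T$. If $U,V$ are nonempty basic open sets which depend only on the first $r$ coordinates of each factor, then concatenation as in \eqref{glue} gives $P_r\subset N_T(U,V)$. So $\mathcal N_T$ has FIP. By Lemma \ref{fam} the system is weakly mixing and $\mathcal N_T$ is closed under finite intersections. For $U_i=C[0^i1]\times Q^{\Zp}$ we have
$$N_T(U_i,U_{i'})\subset\{n\in\Zp:n+i'-i\in P'\cup(-P')\}.$$
The intersection of the right-hand sides over $0\le i,i'\le r$ is $P_r$, because $1\notin P'$ and no two of the intervals $I_j$ are adjacent. Hence $P_r\in\mathcal N_T$, and the claim follows. In particular $\omega_{\mathcal N_T}(x)=\bigcap_r\overline{T^{P_r}x}$ for all $x\in X$.

Given $(Z,S)$, we may assume that $Z\subset Q$. Then $\iota(z)=(0^\infty,(z,Sz,S^2z,\dots))$ is an equivariant embedding of $Z$ into $X$. As $S$ is surjective, we can choose $z_j\in Z$ such that every point of $Z$ is a limit of a subsequence of $(S^jz_j)_{j\in\N}$. Take $\xi\in Q^{\Zp}$ with $\xi_{4^j+i}=S^iz_j$ for $j\in\N$ and $0\le i\le4^j$, and let $x=(0^\infty,\xi)$.

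If $n\in P_r$, then $T^nx$ agrees with a point of $\iota(Z)$ in the coordinates $0,\dots,r$. The same is then true of every point of $\overline{T^{P_r}x}$, and so $\omega_{\mathcal N_T}(x)\subset\iota(Z)$. Conversely, $4^j+j\in P_r$ for all $j\ge r$, and $T^{4^j+j}x$ agrees with $\iota(S^jz_j)$ in the coordinates $0,\dots,j$. Hence $\iota(Z)\subset\overline{T^{P_r}x}$ for every $r$, and $\omega_{\mathcal N_T}(x)=\iota(Z)$.
\end{proof}

Taking for $S$ the identity on a compact metric space of cardinality $\alpha$, we obtain a negative answer to Question B for every $2\le\alpha\le\aleph_0$.

\end{document}
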